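\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{On the free energy of a directed polymer in a Brownian environment at complex temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the free energy density of the O'Connell--Yor polymer exists at every complex inverse temperature, and that the zeros of the partition function have a limiting distribution. Its support contains the whole real axis. Hence the explicit formula of \cite{MO} does not continue to a complex neighbourhood of any real point.
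\end{abstract}

\section{Introduction}

Take a sequence $B^{(1)},B^{(2)},\ldots$ of independent standard Brownian motions, write $B^{(i)}_{(s,t)}=B^{(i)}_t-B^{(i)}_s$, and for $\be\in\cc$ put
\[
Z_n(\be)=\int_{0<s_1<\ldots<s_{n-1}<n}\exp\big\{\be(B^{(1)}_{(0,s_1)}+\ldots+B^{(n)}_{(s_{n-1},n)})\big\}\,ds_1\ldots ds_{n-1}.
\]
For real $\be$ this is the partition function of the polymer of O'Connell and Yor \cite{OY}. Confirming a conjecture made there, Moriarty and O'Connell \cite{MO} showed that $n^{-1}\log Z_n(\be)\to f(\be)$ almost surely, where $f(0)=1$,
\begin{equation}\label{f}
f(\be)=\inf_{\theta>0}\,[\be^2\theta-\Psi(\theta)]-2\log|\be|,\qquad \be\in\rr\setminus\{0\},
\end{equation}
and $\Psi$ is the digamma function.

Since $Z_n$ is entire and $f$ is analytic away from the origin, it is natural to ask whether this theorem extends to complex $\be$. We show that the convergence does: for every $\be\in\cc$ the limit
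\[
F(\be)=\lim_{n\to\infty}\frac1n\log|Z_n(\be)|
\]
exists almost surely, and the zeros of $Z_n$ have the limiting distribution $\nu=\Delta F/2\pi$. The formula itself does not extend. Near a real $\be\ne0$, the largest value of $F-\re f$ on a disc of radius $r$ lies between $r^{4+o(1)}$ and $Cr^2$. In particular, of order $n$ zeros lie in every neighbourhood of every real point, although the model has no phase transition at any $\be\neq0$. Along the way we prove that the internal energy fluctuates by at least $n^{1/2-o(1)}$. We do not obtain a closed form for $F$ off the real axis, and we do not close the gap between the exponents $2$ and $4$.

For real $\be$ the theorem of \cite{MO} has been refined in several ways. The fluctuations of $\log Z_n$ have order $n^{1/3}$ \cite{SV,MSV} and a Tracy--Widom limit \cite{BC,BCF}, and their tails are studied in \cite{J,LS}. These results concern positive weights. With complex weights different paths cancel, and the usual superadditivity is lost. Such polymers were analysed on the tree by Cook and Derrida \cite{CD} and by Derrida, Evans and Speer \cite{DES}; for the random energy model see \cite{KK}. We know of no earlier result on the present model for non-real $\be$. The study of partition function zeros goes back to Yang and Lee \cite{YL}. The exponent $1/2$ for the energy was predicted by Fisher and Huse \cite{FH}, together with sensitivity of the polymer to its temperature, on which see the recent paper \cite{GGH}. A link between such sensitivity and zeros was proposed for spin glasses in \cite{OT}.

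Section \ref{s2} collects the known results we need, explains the idea and states the main theorems. The existence of $F$ is proved in section \ref{s3}. Section \ref{s4} treats the energy and the zeros near the real axis, and section \ref{s5} relates the distant zeros to directed percolation.

\section{Transfer matrices, queues and zeros}\label{s2}

A \emph{path} $\sigma$ on $[s,t]$ is a nondecreasing step function with values in $\{1,2,\ldots\}$ and unit jumps. Its jump from level $k$ to level $k+1$ occurs at time $s_k$, and $d\sigma$ is Lebesgue measure on the jump times. Its energy $H(\sigma)=\sum_k\int_s^t1\{\sigma_r=k\}\,dB^{(k)}_r$ is centred Gaussian with variance $t-s$. Set
\[
Z_{s,t}(i,j)=\int_{\sigma_s=i,\ \sigma_t=j}e^{\be H(\sigma)}\,d\sigma .
\]
Then $Z_{r,t}=Z_{r,s}Z_{s,t}$ as matrices, and $Z_n(\be)=Z_{0,n}(1,n)$. At $\be=0$ the entries are $P_{t-s}(j-i)$, where $P_t(j)=t^j/j!$ for $j\ge0$ and $P_t(j)=0$ for $j<0$. Brownian scaling gives, for $x>0$,
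\begin{equation}\label{scale}
Z_{0,xn}(1,n)=_d x^{n-1}Z_n(\sqrt x\,\be).
\end{equation}
We write $\|\cdot\|_p$ for the norm in $L^p(P)$, and $c,C$ for positive constants which do not depend on $n$. The energy of every path in $Z_n$ is bounded in modulus by
\[
H^*=\sum_{i\le n}\sup_{0\le s,t\le n}|B^{(i)}_{(s,t)}|,\qquad\mbox{and}\qquad \|H^*\|_p\le C_pn^{3/2}.
\]

The following is known for real $\be$. The first part is from \cite{MO}. The second is from \cite{SV,MSV}; the uniform version is also recorded in \cite[Section 2.1]{LS}.

\begin{thm}\label{real}
\begin{enumerate}
\item For $\be\in\rr$, $n^{-1}\log Z_n(\be)\to f(\be)$ almost surely. The function $f$ is even and convex, it is analytic on $\rr\setminus\{0\}$, and $f(\be)/\be\to2$ as $\be\to\infty$.
\item $E|\log Z_n(\be)-nf(\be)|\le Cn^{1/3}$, uniformly on compact subsets of $(0,\infty)$.
\end{enumerate}
\end{thm}

We also need one property of generalised Brownian queues in tandem \cite{OY} (see also \cite[Section 2]{MO}). Extend the $B^{(i)}$ to the whole line, and let $B$ be a further independent two-sided Brownian motion.

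\begin{thm}\label{queue}
Let $\be=1$, $\theta>0$, $t\in\rr$ and $Y_k=\int_{-\infty}^te^{\theta s-B_s}Z_{s,t}(1,k)\,ds$. For each $k\ge2$, the ratio $Y_{k-1}/Y_k$ has the gamma distribution with parameter $\theta$.
\end{thm}

Here is the idea. Given the environment outside a unit interval of time, $Z_n$ is a linear combination of the entries of one transfer matrix. Whatever the coefficients, the noise in that interval makes strong cancellation unlikely. This restores superadditivity in mean, up to a logarithmic error.

Suppose now that $F=\re f$ near a real point. Superadditivity, Theorem \ref{real} and Jensen's formula would then leave room for only $O(n^{1/3})$ zeros there. With so few zeros, the derivative of $\log Z_n-nf$ could not be much larger than $n^{1/3}$. We will see that its size is at least $n^{1/2-o(1)}$.

The next two theorems are the main results of this paper. Let $\nu_n$ be the measure which gives mass $1/n$ to each zero of $Z_n$, counted with multiplicity, and let $D(\be,r)$ be the open disc with centre $\be$ and radius $r$.

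\begin{thm}\label{main}
There is a deterministic, continuous, subharmonic function $F:\cc\to\rr$, equal to $f$ on $\rr$, such that for every $\be\in\cc$
\[
\lim_{n\to\infty}\frac1n\log|Z_n(\be)|=F(\be)
\]
almost surely and in $L^p$ for all $p<\infty$. Almost surely the convergence also holds in $L^p_{\rm loc}(\cc)$, and $\nu_n$ converges vaguely to $\nu=\Delta F/2\pi$. Moreover $F(\be)\le f(\re\be)$ and, uniformly on compact subsets of $\cc\setminus\{0\}$,
\begin{equation}\label{onesided}
E\log|Z_n(\be)|\le nF(\be)+C\log(2n).
\end{equation}
\end{thm}

\begin{thm}\label{zeros}
Let $\be\in\rr\setminus\{0\}$, and write $f$ also for the holomorphic continuation of \eqref{f} to a neighbourhood of $\be$. Then $|F(z)-\re f(z)|\le C(\im z)^2$ near $\be$. For every $\eta>0$ and all sufficiently small $r$,
\[
\max_{|z-\be|=r}\,[F(z)-\re f(z)]\ge r^{4+\eta},\qquad r^{4+\eta}\le\nu(D(\be,r))\le Cr^2 .
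\]
The support of $\nu$ contains $\rr$, while $\nu(\rr)=0$.
\end{thm}

\section{Proofs}\label{s3}

We start with a single interval of time. Fix $T>0$ and finitely supported deterministic complex vectors $u,v$, and define
\begin{gather*}
G(\be)=\sum_{i,j}u_iZ_{0,T}(i,j)v_j,\\
U_k(s)=\sum_iu_iP_s(k-i),\qquad V_k(s)=\sum_jP_{T-s}(j-k)v_j .
\end{gather*}
The second part of the next lemma is in the spirit of the dimension-free estimates of \cite{CW,NSV}, which also proceed by reduction to one variable.

\begin{lem}\label{slab}
\begin{enumerate}
\item We have $G(\be)=e^{\be^2T/2}\sum_{m\ge0}\be^mG_m$, where $G_m$ lies in the $m$th Wiener chaos and does not depend on $\be$. Furthermore
\begin{gather}
\|G_2\|_2^2=\sum_{k,l}\int_{0<s<t<T}|U_k(s)P_{t-s}(l-k)V_l(t)|^2\,ds\,dt,\label{G2}\\
\|G_m\|_2^2\le\frac{T^{m-2}}{(m-2)!}\,\|G_2\|_2^2,\qquad m\ge2.\label{Gm}
\end{gather}
\item If $|\be|^2T\le b$ and $\|G(\be)\|_2>0$, then
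\[
\big\|\log|G(\be)|-\log\|G(\be)\|_2\big\|_p\le C,
\]
where $C$ depends only on $b$ and $p$.
\end{enumerate}
\end{lem}

\pf Expand $e^{\be H(\sigma)-\be^2T/2}$ in iterated It\^o integrals and integrate over $\sigma$. For $m\ge1$ the kernel of $G_m$, at times $t_1<\ldots<t_m$ and levels $k_1,\ldots,k_m$, is
\[
U_{k_1}(t_1)\Big(\prod_{l=1}^{m-1}P_{t_{l+1}-t_l}(k_{l+1}-k_l)\Big)V_{k_m}(t_m).
\]
This gives \eqref{G2}. The product in brackets is nonnegative, and its sum over $k_2,\ldots,k_{m-1}$ is $P_{t_m-t_1}(k_m-k_1)$. The sum of its squares is therefore at most $P_{t_m-t_1}(k_m-k_1)^2$, and integrating over $t_2,\ldots,t_{m-1}$ gives \eqref{Gm}.

For the second part normalise $G=G(\be)$ so that $\|G\|_2=1$. By \eqref{Gm}, its component in the $m$th chaos has squared norm at most $b^{m-2}/(m-2)!$ for $m\ge2$. Hypercontractivity gives $\|G\|_4\le C$. Let $q(x)$ be the supremum of $P(|G|\le e^{-x})$ over all such normalised $G$ with $|\be|^2T\le b$. The Paley--Zygmund inequality gives $q(1)<1$. It suffices to show that $q$ decays faster than every power.

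Let $\mathbf B'$ be an independent copy of the environment $\mathbf B$, and let $g(t)$ be $G$ evaluated at $\mathbf B\cos t+\mathbf B'\sin t$. This is an entire function of $t$. For real $t$ it has the law of $G$, and $g(0)$ and $g(\pi/2)$ are independent. For complex $t$, the contribution of the $m$th chaos to $E|g(t)|^2$ is that for $G$ multiplied by $(|\cos t|^2+|\sin t|^2)^m$. By the mean value inequality, $M=\sup_{|t|\le13}|g(t)|$ therefore satisfies $EM^2\le C$.

Recall Cartan's estimate \cite[Lecture 11]{Lev}: if $h$ is analytic on $|t|\le2eR$ with $|h(0)|=1$, and $0<\eta<1$, then $\log|h|\ge-\log(C/\eta)\log\max|h|$ on $|t|\le R$, outside discs whose radii sum to at most $\eta R$. Let $y\ge1$, and suppose that $M\le e^y$ and that $|g(t_0)|>e^{-y}$ for $t_0=0$ or $t_0=\pi/2$. Apply the estimate to $g(t_0+\cdot)/g(t_0)$ with $R=2$. It shows that $\{t\in[0,1]:|g(t)|\le e^{-x}\}$ has measure at most $Ce^{-x/2y}$. Taking expectations, with $x=y^{3/2}$,
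\[
q(y^{3/2})\le q(y)^2+Ce^{-\sqrt y/2},\qquad y\ge1 .
\]
As $q$ is nonincreasing and $q(1)<1$, it follows that $q(y)\to0$. Put $y_{j+1}=y_j^{3/2}$. If $y_0$ is large enough, induction gives $q(y_j)\le2^{-2^j-1}$ for all $j$. Since $\log y_j=(3/2)^j\log y_0$, this is the required decay. \done

Write $a(t,n)=E\log|Z_{0,t}(1,n)|$ and $a_n(\be)=a(n,n)$. These are finite, by Lemma \ref{slab} with $T=t$.

\begin{lem}\label{mean}
\begin{enumerate}
\item $\|\log|Z_n(\be)|-a_n(\be)\|_p\le C_p\sqrt n$, uniformly for bounded $\be$.
\item $-C(1+n|\be|^2)\le a_n(\be)-a_n(0)\le n|\be|^2/2$ for all $\be$.
\item The functions $a_n/n$ are equicontinuous on compact subsets of $\cc\setminus\{0\}$.
\item For $T>0$ and $\be$ in a compact subset of $\cc\setminus\{0\}$ there is a constant $C$ such that, for all $t,t'>0$ and $n,m\ge1$,
\[
a(t+T+t',n+m+1)\ge a(t,n)+a(t',m)-\log(nm)-C .
\]
\end{enumerate}
\end{lem}

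\pf Conditionally on the increments of the environment outside an interval of time, a partition function has the form $G(\be)$. We use this in all four parts.

For the first, let $\xi_j$ be the logarithm of the conditional $L^2$ norm of $Z_n$ given the increments outside $[j-1,j]$. Then $\|\log|Z_n|-\xi_j\|_p\le C$ by Lemma \ref{slab}. Reveal the unit intervals in order. Since $\xi_j$ does not depend on the $j$th interval, the $j$th martingale difference of $\log|Z_n|$ has $L^p$ norm at most $2C$. Burkholder's inequality gives the claim.

The upper bound in the second part follows from $a_n(\be)\le\log EZ_n(\re\be)$. For the lower bound, cut $[0,n]$ into $\lceil n|\be|^2\rceil$ intervals of equal length $T$, so that $|\be|^2T\le1$. Change the parameter from $0$ to $\be$ in one interval at a time. Since $\|G(\be)\|_2\ge e^{-1/2}|G(0)|$, each change lowers the expected logarithm of the modulus by at most an absolute constant.

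For the third part, change $\be$ to $\be'$ in one unit interval at a time, where $\delta=|\be-\be'|<1/2$. Normalise so that $\max_{m\le2}\|G_m\|_2=1$. By \eqref{Gm}, $\|G(\be)\|_2$ and $\|G(\be')\|_2$ are bounded above and below, and $\|G(\be)-G(\be')\|_2\le C\delta$. The event that both $|G(\be)|$ and $|G(\be')|$ exceed $\sqrt\delta$ contributes at most $C\sqrt\delta$ to $E\big|\log|G(\be)/G(\be')|\big|$. By Lemma \ref{slab} its complement has probability at most $C/\log^2\delta$, and so contributes at most $C/|\log\delta|$ by the Cauchy--Schwarz inequality. Hence $|a_n(\be)-a_n(\be')|\le Cn/|\log\delta|$.

For the last part use the interval $[t,t+T]$, with $u_i=Z_{0,t}(1,i)$ and $v_j=Z_{t+T,t+T+t'}(j,n+m+1)$ for $1\le i,j\le n+m+1$. Then $U_n$ is a polynomial of degree less than $n$ with $U_n(0)=u_n$, and $V_{n+2}$ is a polynomial of degree less than $m$ with $V_{n+2}(T)=v_{n+2}$. Expansion in Legendre polynomials shows that a polynomial $\pi$ of degree less than $n$ satisfies $\int_0^L|\pi|^2\ge L|\pi(0)|^2/n^2$. In \eqref{G2} keep only $k=n$, $l=n+2$, and the region where the first time is below $T/3$ and the second is above $2T/3$. This gives
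\[
\|G_2\|_2\ge\frac{T^3}{54\,nm}\,|u_nv_{n+2}| .
\]
Now $\|G(\be)\|_2\ge|\be^2e^{\be^2T/2}|\,\|G_2\|_2$, while $E\log|u_n|=a(t,n)$ and $E\log|v_{n+2}|=a(t',m)$. The result follows from Lemma \ref{slab}. \done

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\be\ne0$, and put $b_1=0$ and $b_N=a_{N-1}(\be)$ for $N\ge2$. By the last part of Lemma \ref{mean} with $T=1$,
\[
b_{N+M}\ge b_N+b_M-C\log(N+M),\qquad N/2\le M\le2N .
\]
By a theorem of de Bruijn and Erd\H os \cite{BE}, this inequality implies that $b_N/N$ has a limit $F(\be)\in(-\infty,\infty]$. At the origin, Stirling's formula gives $a_n(0)/n\to1=:F(0)$. The second part of Lemma \ref{mean} shows that the functions $a_n/n$ are locally uniformly bounded and that $|F(\be)-1|\le C|\be|^2$. By the third part, $a_n/n\to F$ locally uniformly on $\cc\setminus\{0\}$. Thus $F$ is finite and continuous on $\cc$. Iterating $b_{2N}\ge2b_N-C\log(2N)$ gives $NF\ge b_N-C\log(2N)$, and hence \eqref{onesided}.

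Each $\log|Z_n|$ satisfies the sub-mean value inequality. So does $a_n$, and so does $F$ by bounded convergence. Therefore $F$ is subharmonic.

For $p>2$ and a compact set $K$, the first part of Lemma \ref{mean} gives
\[
\sum_n\sup_{\be\in K}E\Big|\frac{\log|Z_n(\be)|-a_n(\be)}n\Big|^p<\infty .
\]
This proves convergence at each $\be$, almost surely and in $L^p$. By Fubini's theorem it also proves almost sure convergence in $L^p(K)$. Since $2\pi\nu_n=\Delta(n^{-1}\log|Z_n|)$, the positive measures $\nu_n$ converge to $\nu$ as distributions, and hence vaguely. Finally $F=f$ on $\rr$ by Theorem \ref{real}, and $|Z_n(\be)|\le Z_n(\re\be)$ gives $F(\be)\le f(\re\be)$. \done

\section{Fluctuations of the energy and failure of analytic continuation}\label{s4}

For real $\be$, let $\av\cdot$ denote expectation under the polymer measure $Z_n^{-1}e^{\be H(\sigma)}d\sigma$. The internal energy is $\av H=\partial_\be\log Z_n(\be)$.

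\begin{thm}\label{energy}
Let $I\subset(0,\infty)$ be compact and let $\eta>0$. For all large $n$ and all $\be\in I$,
\[
\inf_{x\in\rr}E|\av H-x|\ge n^{1/2-\eta}.
\]
\end{thm}

We will construct local functionals of the environment which are almost orthogonal to products of polymer probabilities, but are correlated with the energy. Until Theorem \ref{energy} is proved, $n$ is large and all estimates are uniform in $\be\in I$. Fix $\alpha\in(0,1)$ and put
\[
\ep=1/\lceil n^\alpha\rceil,\qquad \lambda=\ep^{-1/10},\qquad \ell=\log^2n,\qquad \mu_k(t)=\av{1\{\sigma_t=k\}} .
\]

Gaussian integration by parts gives the standard overlap identity (compare \cite{CC})
\[
a_n'(\be)=\be\Big(n-E\sum_k\int_0^n\mu_k(t)^2\,dt\Big).
\]
By convexity, $a_n'/n\to f'$ uniformly on $I$. From \eqref{f} we have $f'(\be)=2\be\theta-2/\be$, where $\Psi'(\theta)=\be^2$. Comparing $\Psi'(\theta)=\sum_{j\ge0}(\theta+j)^{-2}$ with an integral shows that $(\theta-\frac12)\Psi'(\theta)<1$, that is, $f'(\be)<\be$. So there is $\delta>0$ with
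\begin{equation}\label{overlap}
E\sum_k\int_0^n\mu_k(t)^2\,dt\ge4\delta n .
\end{equation}
Let $t_0=\lceil\delta n\rceil$. The points of $\ep\mathbb Z\cap[t_0,n]$ will be called \emph{grid points}, and the intervals $J=[t,t+\ep]$ between consecutive grid points \emph{slabs}. For $2\le k\le n-1$ put
\[
d_{J,k}=\mu_k(t)-\mu_k(t+\ep)=\av{1_J(s_k)-1_J(s_{k-1})} .
\]

\begin{lem}\label{loc}
$E\sum_{J,k}d_{J,k}^2\ge cn\ep/\ell^4$.
\end{lem}

\pf Let $\Lambda(\sigma)$ be the total time which $\sigma$ spends at levels where it stays longer than $\ell$. We first show that $E\av\Lambda=o(n)$. Fix $a\in(0,1/2)$. If $\Lambda(\sigma)\ge2an$, then $\sigma$ is constant on each member of a family of at most $n/\ell$ disjoint intervals, with integer endpoints and total length $\lceil an\rceil$. The number of such families, together with the levels of $\sigma$ on them, is at most $(n+1)^{3n/\ell}=e^{o(n)}$.

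For a given family and levels, the corresponding paths contribute at most $e^{\be N}Z'$ to $Z_n$. Here $N$ is centred Gaussian with variance $\lceil an\rceil$, and $Z'=_dZ_{0,n-\lceil an\rceil}(1,n)$ is the partition function with these intervals of time removed. By \eqref{scale},
\[
n^{-1}E\log Z'\to f(\sqrt{1-a}\,\be)+\log(1-a)<f(\be),
\]
because the infimum in \eqref{f} is strictly increasing in $\be^2$. Both $\be N+\log Z'$ and $\log Z_n$ are $C\sqrt n$-Lipschitz functions of the white noise. Gaussian concentration and a union bound give $\av{1\{\Lambda\ge2an\}}\le e^{-cn}$ outside an event of probability $e^{-cn}$. As $a$ is arbitrary, $E\av\Lambda=o(n)$.

Call $k$ \emph{short} if $2\le k\le n-1$ and $\int\mu_k\le2\ell$. The sum of $\int\mu_k$ over the other levels is at most $2\av\Lambda+4\ell$. By \eqref{overlap},
\[
E\sum_{k\ \rm short}\int_{t_0}^n\mu_k^2\ge2\delta n .
\]
Let $k$ be short, and let $m_k$ be the largest value of $\mu_k$ at a grid point. The sum of $\mu_k$ over the grid points is at most $3\ell/\ep$. Also $\mu_k$, being a difference of two distribution functions, has total variation at most $2$. Hence $\int_{t_0}^n\mu_k^2\le3\ell m_k+4\ep$, and so $E\sum_{k\ \rm short}m_k\ge\delta n/3\ell$.

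If $m_k>0$, at most $6\ell/(\ep m_k)$ grid points have $\mu_k>m_k/2$. Since $\mu_k(n)=0$, the function $\mu_k$ falls by at least $m_k/2$ within that many steps after its maximum. The Cauchy--Schwarz inequality gives $\sum_Jd_{J,k}^2\ge\ep m_k^3/24\ell$. Sum over the short levels and apply Jensen's inequality. \done

The next lemma uses the comparison with the stationary model which is familiar from \cite{SV}.

\begin{lem}\label{ratio}
For $t\in[t_0,n]$ let $\Omega_t$ be the event that $Z_{0,t}(1,k-1)\le\lambda Z_{0,t}(1,k)$ for all $2\le k\le n$. Then $P(\Omega_t^c)=O(n^{-A})$ for every $A$, uniformly in $t$.
\end{lem}

\pf It suffices to bound each moment of $\rho=Z_{0,t}(1,k-1)/Z_{0,t}(1,k)$ uniformly. By scaling we may take $\be=1$ and $k\le Ct$. For $0<s<t$ we have
\[
Z_{0,t}(1,k-1)Z_{s,t}(1,k)\le Z_{0,t}(1,k)Z_{s,t}(1,k-1).
\]
Indeed, almost every pair of paths counted on the left meets, and exchanging the two paths after their first meeting is an injection which preserves weight and measure.

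Write $Y_k=Y^-+Y^+$ in Theorem \ref{queue}, splitting the integral at $s=0$. The last inequality gives $Y_{k-1}\ge\rho Y^+$, so that
\[
\rho\le\frac{Y_{k-1}}{Y_k}\Big(1+\frac{Y^-}{Y^+}\Big).
\]
If $\theta\ge p+2$, Minkowski's inequality and the bound $P_r(j)\le e^r$ give
\[
\|Y^-\|_p\le\int_0^\infty e^{-\theta s}e^{p(t+2s)/2}e^{t+s}\,ds\le e^{(p+1)t}.
\]
Restricting $Y^+$ to $s>t/2$ and using Jensen's inequality,
\[
\|1/Y^+\|_p\le e^{-\theta t/2+pt/2}\,k!\,(t/2)^{-k}\le e^{-\theta t/2+pt/2+Ct}.
\]
Hence $\|Y^-/Y^+\|_{p/2}\le1$ if $\theta$ is a large enough constant. The gamma distribution has all moments, so H\"older's inequality completes the proof. \done

Given an integer $M$, choose a smooth real function $K$ with compact support in $(0,1)^2$ such that
\begin{equation}\label{K}
\int_0^1K(x,x)\,dx=1,\qquad \iint_{x<y}K\pi=\iint_{x>y}K\pi=0
\end{equation}
for all polynomials $\pi(x,y)$ of degree at most $M$. This is possible because a measure on the diagonal is not a linear combination of absolutely continuous measures. For a slab $J=[t,t+\ep]$ put $K_J(s,s')=K((s-t)/\ep,(s'-t)/\ep)$ and $\chi(s)=K_J(s,s)$, extended by zero, and let $\chi_k(\sigma)=\chi(s_k)-\chi(s_{k-1})$. Define
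\[
W_{J,k}=\iint\partial_s\partial_{s'}K_J(s,s')\,dB^{(k)}_s\,d(B^{(k-1)}-B^{(k+1)})_{s'}-\be\int\chi'(s)\,dB^{(k)}_s .
\]
This depends only on the increments in $J$, and $\|W_{J,k}\|_p\le C_p/\ep$.

Let $H_J$ be the energy collected during $J$, and let $\mathcal G_J$ be the $\sigma$-field generated by the increments outside $J$. Call a function of the path \emph{external} if it is $\mathcal G_J$-measurable and depends only on the path outside the interior of $J$.

\begin{lem}\label{ward}
Given positive integers $q$ and $A$, there is $M$ such that the following holds on $\Omega_t$, for every slab $J=[t,t+\ep]$. If $2\le k\le n-1$ and $\Phi$ is a product of at most $q$ factors $\av\psi$, with each $\psi$ external and $|\psi|\le1$, then
\begin{align}
E[W_{J,k}\Phi\,|\,\mathcal G_J]&=O(\ep^A),\label{w1}\\
E[W_{J,k}\av{H_J}\Phi\,|\,\mathcal G_J]&=\be E[\av{\chi_k}\Phi\,|\,\mathcal G_J]+O(\ep^A).\label{w2}
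\end{align}
In addition,
\begin{equation}\label{w3}
E\Big[\sum_k|d_{J,k}|\,|\av{\chi_k}-d_{J,k}|\;\Big|\;\mathcal G_J\Big]=O(\lambda^2\ep^{5/2}).
\end{equation}
The implied constants are deterministic and do not depend on $n,J,k,\Phi$.
\end{lem}

\pf Write $W=W_{J,k}$ and $X=Z_{t,t+\ep}$. Let $X^H$ and $X^\chi$ be defined like $X$, with the extra factor $H_J$ or $\chi_k$ in the integrand.

We first treat monomials. Fix integers $N$ and $A'$, and let $M\ge A'+N(N+1)$. We claim that if $\Pi$ is a product of at most $N$ entries of $X$, each within distance $N$ of the diagonal, and if $0\le j-i\le N$, then
\begin{equation}\label{mono}
E[W\Pi]=O(\ep^{A'}),\qquad E[WX^H(i,j)\Pi]=\be E[X^\chi(i,j)\Pi]+O(\ep^{A'}).
\end{equation}
Consider at most $N+1$ paths $\sigma^a$ on $J$, with prescribed end levels and at most $N$ jumps each, and bounded parameters $\be_a$. Put $h_i(s)=\sum_a\be_a1\{\sigma^a_s=i\}$ and $Q=\frac12\sum_i\int_Jh_i^2$. By the Cameron--Martin formula,
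\[
E\Big[W\prod_ae^{\be_aH_J(\sigma^a)}\Big]=e^Q\Big(\iint\partial_s\partial_{s'}K_J\;h_k(s)(h_{k-1}-h_{k+1})(s')-\be\int\chi'h_k\Big).
\]
The double integral is the sum over $a,b$ of $\be_a\be_b$ times the integral of $K_J$ against
\[
(\delta_{s^a_k}-\delta_{s^a_{k-1}})\otimes(\delta_{s^b_{k-1}}-\delta_{s^b_{k-2}}-\delta_{s^b_{k+1}}+\delta_{s^b_k}),
\]
where jumps which do not occur in $J$ are omitted. Separating the terms in which the same jump appears twice, we obtain
\begin{equation}\label{cm}
E\Big[W\prod_ae^{\be_aH_J(\sigma^a)}\Big]=e^Q\sum_a\be_a(\be_a-\be)\chi_k(\sigma^a)+e^QR .
\end{equation}
Here $R$ is a sum of boundedly many terms $\pm\be_a\be_bK_J(s,s')$, in which $s$ and $s'$ are two \emph{different} variables among the jump times.

Integrate \eqref{cm} over the paths, and rescale $J$ to $[0,1]$. For each ordering of all the jump times, $Q$ is $\ep$ times a bounded affine function of the rescaled times. Up to an error $O(\ep^{A'})$ we may therefore replace $e^Q$, for each ordering, by a polynomial of degree at most $A'$. In a term of $R$, integrate out all the jump times other than $s$ and $s'$. On each of the triangles $s<s'$ and $s>s'$ this leaves $K$ times a polynomial of degree at most $M$, whose integral vanishes by \eqref{K}.

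Thus the integral of $e^QR$ is $O(\ep^{A'})$. This holds uniformly for bounded complex $\be_a$, so by Cauchy's formula it also holds for first derivatives in $\be_a$. Setting every $\be_a=\be$ gives the first estimate in \eqref{mono}. Differentiating in one of the $\be_a$ beforehand gives the second.

We now reduce the lemma to \eqref{mono}. All norms are conditional on $\mathcal G_J$. For $1\le i,j\le n$ let $u_i=Z_{0,t}(1,i)$, and let $v_j$ be proportional to $Z_{t+\ep,n}(j,n)$, normalised by $\sum_iu_iv_i=1$. On $\Omega_t$,
\begin{equation}\label{uv}
\sum_iu_iv_{i+j}\le\lambda^j,\qquad j\ge0 .
\end{equation}
Every average in the lemma is a ratio with denominator $D=\sum u_iv_jX(i,j)$. The numerator of $\av\psi$ is $\sum c_{ij}X(i,j)$, with $\mathcal G_J$-measurable coefficients $|c_{ij}|\le u_iv_j$. Those of $\av{H_J}$ and $\av{\chi_k}$ are $\sum u_iv_jX^H(i,j)$ and $\sum u_iv_jX^\chi(i,j)$. The $(i,i+j)$ entries of $X$, $X^H$ and $X^\chi$ have $L^p$ norm at most $C_p\ep^j/j!$, and $\|X(i,i)-1\|_p\le C_p\sqrt\ep$.

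Let $b=2A+2$. Delete the terms with $j-i>b$ from the numerators and from $D$, and call the new denominator $\tilde D$. By \eqref{uv} and the inequality $\lambda\ep\le\sqrt\ep$, each deletion has $L^p$ norm $O(\ep^{b/2})$, the numerators are bounded in $L^p$, and $\|\tilde D-1\|_p\le C_p\sqrt\ep$. Since $D\ge\tilde D\ge\sum u_iv_iX(i,i)$, Jensen's inequality bounds all moments of $1/D$ and $1/\tilde D$. Now use
\[
\frac1{\tilde D}=\sum_{l<b}(1-\tilde D)^l+\frac{(1-\tilde D)^b}{\tilde D}.
\]
Each average is thus, up to $O(\ep^{b/2})$ in every $L^p$, its truncated numerator times $\sum_{l<b}(1-\tilde D)^l$. This is a polynomial of degree at most $b$ in the entries, and the moduli of its coefficients sum to at most $C\lambda^{b^2}\le C\ep^{-b^2}$. As $\|W\|_2\le C/\ep$, these replacements change the expectations in \eqref{w1} and \eqref{w2} by $O(\ep^A)$. Both estimates now follow from \eqref{mono} with $N=(q+1)b$ and $A'=A+(q+1)b^2$.

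It remains to prove \eqref{w3}. The sum $\sum_k|d_{J,k}|$ is at most twice the mean number of jumps in $J$, so its $L^2$ norm is $O(\lambda\ep)$ by \eqref{uv}. Next,
\[
\sum_k|\av{\chi_k}-d_{J,k}|\le2\sum_{k=1}^{n-1}|\av{(\chi-1_J)(s_k)}| .
\]
Paths with two or more jumps in $J$ contribute $O(\lambda^2\ep^2)$ to the $L^2$ norm of the right side. For paths with one jump we may replace $e^{\be H_J}$ by $e^{\be H_J}-1$ in the numerator, because $\int_J(\chi-1)=0$. These paths therefore contribute $O(\lambda\ep^{3/2})$. The Cauchy--Schwarz inequality gives \eqref{w3}. \done

\noindent\textbf{Proof of Theorem \ref{energy}.}
The infimum is attained at a median $x$ of $\av H$, and $|x|\le2EH^*$. So $\xi=\av H-x$ satisfies $\|\xi\|_p\le C_pn^{3/2}$. Fix an even integer $q\ge4$, take $A$ large in terms of $q$ and $\alpha$, and choose $K$ according to Lemma \ref{ward}. Put
\[
S=\sum_JS_J,\qquad S_J=\sum_{k=2}^{n-1}d_{J,k}W_{J,k}.
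\]
Each $d_{J,k}$ is the average of a function which is bounded by $1$ and is external for \emph{every} slab. All the variables below have moments bounded by powers of $n$, so by Lemma \ref{ratio} the events $\Omega_t^c$ contribute less than any negative power of $n$.

To compute $E[\xi S_J]$, write $\xi=\av{H_J}+\av{H-H_J-x}$. The function $H-H_J-x$ is external, and its supremum norm is $\mathcal G_J$-measurable and at most $2H^*+|x|$. By \eqref{w1}, \eqref{w2} and \eqref{w3},
\[
E[\xi S_J]=\be E\sum_kd_{J,k}^2+O(\ep^{23/10})+O(n^{5/2}\ep^A).
\]
There are at most $n/\ep$ slabs, so Lemma \ref{loc} gives
\begin{equation}\label{signal}
E[\xi S]\ge cn\ep/\ell^4-Cn\ep^{13/10}\ge n\ep^2 .
\end{equation}

Next expand $ES^q=\sum E[S_{J_1}\cdots S_{J_q}]$. Suppose that some slab $J$ occurs exactly once in a term. The factors $W$ from the other slabs are $\mathcal G_J$-measurable, so by \eqref{w1} the term is $O(n^q\ep^{A-q})$. For large $A$ the sum of all such terms is $O(1)$. There are at most $C(n/\ep)^{q/2}$ other terms. Since $|S_J|\le2\max_k|W_{J,k}|$, taking $p$ large gives $\|S_J\|_q\le C_pn^{1/p}/\ep\le C\ep^{-2}$. Therefore
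\[
\|S\|_q\le Cn^{1/2}\ep^{-5/2}.
\]
Together with \eqref{signal} and H\"older's inequality, this yields
\[
cn^{1/2}\ep^{9/2}\le\|\xi\|_{q/(q-1)}\le\|\xi\|_1^{1-2/q}\|\xi\|_2^{2/q}\le Cn^{3/q}\|\xi\|_1^{1-2/q}.
\]
The theorem follows on taking $\alpha$ small and $q$ large. \done

\noindent\textbf{Proof of Theorem \ref{zeros}.}
We have $F(-z)=F(\bar z)=F(z)$, so we may assume that $\be>0$. For $z$ near $\be$,
\[
F(z)\le f(\re z)\le\re f(z)+C(\im z)^2 .
\]
For the opposite bound, apply the last part of Lemma \ref{mean} with $m=n$, $t=xn$, $t'=x'n$ and $T=(x+x')/2$. By \eqref{scale}, the continuous function $x\mapsto F(\sqrt x\,z)+\log x$ is midpoint concave, and so concave, for each $z\neq0$. Put $\tilde F(\rho,\phi)=F(e^{\rho+i\phi})$. Concavity and local boundedness give $\partial_\rho^2\tilde F\le C$ locally, in the sense of distributions. Since $\tilde F$ is subharmonic, $\partial_\phi^2\tilde F\ge-C$. As $\tilde F$ is continuous and even in $\phi$, it follows that
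\[
F(z)\ge f(|z|)-C(\arg z)^2\ge\re f(z)-C(\im z)^2 .
\]

Fix $r_0<\min(1,\be/2)$ such that $f$ is holomorphic on a neighbourhood of the closure of $D(\be,r_0)$. For $r\le r_0$ let $m(r)$ be the mean of $F-\re f$ on the circle $|z-\be|=r$. By Jensen's formula,
\begin{equation}\label{jensen}
m(r)=\int_0^r\frac{\nu(D(\be,s))}s\,ds .
\end{equation}
We have just seen that $m(r)\le Cr^2$. Hence $\nu(D(\be,r))\le Cr^2$ for small $r$, locally uniformly in $\be\neq0$. Covering by small discs gives $\nu(\rr\setminus\{0\})=0$, and $\nu(\{0\})=0$ because $F(0)$ is finite.

We turn to the lower bound for $m(r)$. Let $N$ be the number of zeros of $Z_n$ in $D(\be,r/2)$. Jensen's formula for $Z_n$, together with \eqref{onesided} and the second part of Theorem \ref{real}, gives
\begin{equation}\label{count}
(\log2)\,EN\le nm(r)+Cn^{1/3}.
\end{equation}
For $|\zeta|\le1$ put $g(\zeta)=\log|Z_n(\be+r\zeta)|-n\re f(\be+r\zeta)$, and let $I_0=[-1/8,1/8]$. We claim that on the event $H^*\le n^2$,
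\begin{equation}\label{tv}
\int_{I_0}|g'|\le C(\log n)^4\Big(1+N+\int_{I_0}|g|\Big),
\end{equation}
with $C$ independent of $r$.

On this event $g\le Cn^2$ and $g(0)\ge-Cn^2$, so $N\le Cn^2$ by Jensen's formula. Let $\zeta_1,\ldots,\zeta_N$ be the rescaled zeros, and put $h=g-\sum_j\log|\zeta-\zeta_j|$. This function is subharmonic on the unit disc and harmonic on $|\zeta|<1/2$. We have $h(0)\ge-Cn^2$, and $h\le Cn^2$ by the maximum principle. By the Borel--Carath\'eodory inequality, the $j$th Taylor coefficient at $0$ of the restriction of $h$ to the real axis has modulus at most $Cn^22^j$ for $j\ge1$. So there is a polynomial $\pi$ of degree $d\le C\log n$ with $|h-\pi|+|h'-\pi'|\le1$ on $I_0$. The inequalities of Markov and Nikolskii give
\[
\max_{I_0}|\pi'|\le Cd^2\max_{I_0}|\pi|\le Cd^4\int_{I_0}|\pi|\le Cd^4\Big(1+N+\int_{I_0}|g|\Big).
\]
Finally, $\re Z_n(z)>0$ when $|\im z|H^*<\pi/2$, so $|\im\zeta_j|\ge n^{-2}$. Each function $\log|\zeta-\zeta_j|$ therefore has total variation at most $4\log n$ on $I_0$. This proves \eqref{tv}.

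On $I_0$ we have $g'=r(\av H-nf')$, evaluated at $\be+r\zeta$. In particular, the event $H^*>n^2$ contributes $O(1)$ to $E\int_{I_0}|g'|$. Take expectations in \eqref{tv}, and use Theorem \ref{energy} on the left and \eqref{count} and Theorem \ref{real} on the right. For fixed $\eta\in(0,1/12)$, all large $n$ and all $r\le r_0$, we get
\[
rn^{1/2-\eta}\le C(\log n)^4\big(nm(r)+n^{1/3}\big).
\]
Choose $n=\lceil r^{-6/(1-12\eta)}\rceil$, so that the left side is at least $n^{1/3+\eta}$. For small $r$ it follows that
\[
m(r)\ge n^{-2/3}\ge cr^{4/(1-12\eta)} .
\]
As $\eta$ is arbitrary, this gives the lower bound for the maximum of $F-\re f$. By \eqref{jensen},
\[
m(r)\le m(r^3)+2\nu(D(\be,r))\log(1/r),
\]
and $m(r^3)\le Cr^6$, which gives the lower bound for $\nu(D(\be,r))$. The support of $\nu$ is closed, so it also contains the origin. \done

The picture of \cite{FH} suggests that the true order of $\nu(D(\be,r))$ is $r^{8/3}$. In that picture a stretch of polymer of length $L$ has two competing routes of comparable weight with probability $L^{-1/3}$. Their energies differ by $L^{1/2}$, which should produce a zero at distance $r=L^{-1/2}$. This is a heuristic, and we have not proved it.

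\section{Connection with Brownian directed percolation}\label{s5}

The largest energy of a path in $Z_n$ is the Brownian last passage time, which is $(2+o(1))n$ almost surely \cite{HMO}. The same constant $2$ is the asymptotic slope of $f$, and it governs the zeros far from the origin.

\begin{thm}
As $R\to\infty$, $F(Rz)/R\to2|\re z|$ in $L^1_{\rm loc}(\cc)$. Consequently the measures $\nu(R\,\cdot)/R$ converge vaguely to $2/\pi$ times length on the imaginary axis, and $\nu(D(0,R))\sim4R/\pi$.
\end{thm}

\pf By Theorem \ref{real} and convexity, $f(x)\le1+2|x|$. So the function
\[
w_R(z)=2\re z+\frac{1-F(Rz)}R
\]
is nonnegative and superharmonic in the right half-plane, and $w_R(x)\to0$ for each $x>0$. Its integral therefore tends to zero over every disc in that half-plane with a real centre, and these discs cover the half-plane. The left half-plane is symmetric.

The subharmonic functions $F(R\,\cdot)/R$, $R\ge1$, are locally uniformly bounded above and positive at the origin. They thus form a relatively compact family in $L^1_{\rm loc}(\cc)$ \cite[Theorem 4.1.9]{H}, and by the above its only limit point as $R\to\infty$ is $2|\re z|$. Taking Laplacians gives the remaining statements. \done

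\end{document}
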